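\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Intrinsic knotting of complexes in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call an $n$-complex intrinsically knotted if each of its embeddings in the $(n+2)$-sphere contains a knotted $n$-sphere. For every $n\ge 2$ we prove that the $n$-skeleton of a large cubical grid is intrinsically knotted and satisfies a congruence of Conway-Gordon type. For $n=2$ this answers a question of Huber, Rao, Schwartz and Thankaraj Vijay. The congruence comes from a formula which expresses an alternating sum of Alexander invariants through products of linking numbers. We also show that one fixed sphere of a grid can be knotted in every topological embedding.
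\end{abstract}

\maketitle

\section{Introduction}

Complexes and embeddings are piecewise linear unless they are called topological. We fix $n\ge 2$ and put $d=n+2$ and $\Lambda=\Q[t^{\pm1}]$. For an oriented $n$-sphere $K$ topologically embedded in $\Sp^d$, the {\it Alexander module} $\cA_i(K)$ is the $i$-th rational homology of the infinite cyclic cover of $\Sp^d\setminus K$. If it is non-zero for some $i\ge1$, then $K$ is knotted. We call a finite $n$-complex {\it intrinsically knotted} if it embeds in $\Sp^d$ and every such embedding takes one of its $n$-spheres to a knotted sphere.

Conway-Gordon \cite{CG} and Sachs \cite{Sa} proved that every spatial embedding of $K_6$ contains a non-trivial link. Conway-Gordon also proved that the Arf invariants of the Hamiltonian cycles of a spatial $K_7$ have odd sum. The link theorem has many higher-dimensional versions, for two $n$-spheres in $\R^{2n+1}$ \cite{LS,Ta,Tuf} and for a circle and a sphere of codimension two \cite{SS,FKT,N26,HRST}. Huber, Rao, Schwartz and Thankaraj Vijay \cite[\S3.1, Question 3]{HRST} asked whether the knot theorem also has a version for $2$-complexes in four-space, using some invariant of knotted spheres or surfaces. The suspension of $K_7$ is intrinsically knotted for a local reason: the link of a suspension point is a spatial $K_7$, so some sphere is not locally flat there. This is just the classical theorem, and we know of no earlier example of another kind. Our purpose is to answer the question with a complex all of whose surfaces can be made locally flat, and to treat all dimensions at once.

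For a piecewise linear sphere $K$, not necessarily locally flat, let $\Delta_i(t)$ be the order of $\cA_i(K)$. We define rational numbers $w_k(K)$, $k\ge2$, by
\[
\tau_K(t)=\prod_{i\ge1}\Delta_i(t)^{(-1)^{i+1}},\qquad
\log\frac{\tau_K(e^h)}{\tau_K(1)}=mh+\sum_{k\ge2}w_k(K)h^k .
\]
Only $m$ depends on the normalization of the $\Delta_i$. When $n=2$ we normalize $\Delta_1$ by $\Delta_1(1)=1$ and $\Delta_1'(1)=0$, and put
\[
\alpha(K)=\tfrac12\Delta_1''(1)+\tfrac16\Delta_1'''(1).
\]
The numbers $w_2$, $w_3$ and $\alpha$ are integers (Lemma \ref{basic}). Let $G_N$ be the $n$-skeleton of the cube $[0,N]^d$ divided into unit cubes. A similar copy of such a complex is called a {\it grid}. For $\ep\in\{0,1\}^{2k}$ we write $|\ep|$ for the sum of its entries.

\begin{Theorem}\label{main}
Let $k=3$ if $n$ is even and $k=2$ if $n$ is odd. For all sufficiently large $N$, the grid $G_N$ contains oriented $n$-spheres $S_\ep$, $\ep\in\{0,1\}^{2k}$, such that every embedding $f\colon G_N\to\Sp^d$ satisfies
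\[
\sum_\ep(-1)^{|\ep|}w_k(f(S_\ep))\equiv2\pmod 4 .
\]
Hence $G_N$ is intrinsically knotted. If $n=2$ and the $64$ spheres $f(S_\ep)$ are locally flat, then
\[
\sum_\ep\alpha(f(S_\ep))\equiv1\pmod2 .
\]
Under the inclusion $G_N\subset\R^d$ all the $S_\ep$ are locally flat, and for $n=2$ so is every closed surface in $G_N$.
\end{Theorem}

We do not compute an explicit $N$. The method is taken from Nikkuni \cite{N09}. He forces two odd linking numbers in a spatial graph, and shows that an alternating sum of a second-order invariant over four handcuff subgraphs is twice their product. A similar identity for the knots in a doubled $4$-cycle is due to Taniyama-Yasuhara \cite{TY} and Foisy \cite{Fo}. In $\Sp^4$ we need three links in place of two, and the following complex.

Take an oriented $n$-sphere $S$ and $k\ge2$ disjoint $n$-balls in it. Let $P$ be the closure of their complement. Identify the $a$-th ball with $\{\|y\|_\infty\le3\}$, and divide it into
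\[
A_a^0=\{2\le\|y\|_\infty\le3\},\qquad C_a=\{1\le\|y\|_\infty\le2\},\qquad B_a^0=\{\|y\|_\infty\le1\}.
\]
Attach a second copy $A_a^1$ of the cylinder $A_a^0$ along its boundary, and a second copy $B_a^1$ of the ball $B_a^0$ along its boundary. Orient the copies like the originals, and call the resulting complex $D_k$. By choosing one copy of each $A_a$ and each $B_a$ we obtain spheres $S_\ep\subset D_k$, $\ep\in\{0,1\}^{2k}$. Let $\Sigma_a$ be the oriented sphere $B_a^1-B_a^0$. Let $c_a$ be the circle which runs inward along a radial arc of $A_a^1$ and returns along the same arc of $A_a^0$.

\begin{Theorem}\label{product}
Let $n+k$ be odd. Then every embedding $f\colon D_k\to\Sp^d$ satisfies
\[
\sum_\ep(-1)^{|\ep|}w_k(f(S_\ep))=\pm2\sum_\sigma\prod_{a=1}^k\lk\bigl(f(c_a),f(\Sigma_{\sigma(a)})\bigr),
\]
where $\sigma$ runs over the $k$-cycles in the symmetric group on $\{1,\dots,k\}$.
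\end{Theorem}

Cyclic products of this kind are known from the finite type theory of ribbon knots \cite{HKS,HS,Wa}. In Theorem \ref{product} the embedding is arbitrary, so the spheres need be neither ribbon nor locally flat.

Any single cycle of a graph is unknotted in some spatial embedding. Our last result shows that this fails for $n\ge2$. It gives a second proof that large grids are intrinsically knotted, without the congruence but valid for wild embeddings too.

\begin{Theorem}\label{single}
Let $K$ be a locally flat $n$-sphere in the $n$-skeleton of the unit cubulation of $\R^d$, and let $p(t)$ generate the annihilator of $\cA_1(K)$. Then $K$ lies in a grid $X$ with the following property. For every topological embedding $f\colon X\to\Sp^d$ there is an odd integer $\lambda$ such that $\cA_1(f(K))$ contains a copy of $\Lambda/(p(t^\lambda))$.
\end{Theorem}

Section 2 forces odd linking numbers in a grid. In section 3 we compute $w_k$ for a model embedding of $D_k$. Theorems \ref{main} and \ref{product} are proved in section 4, and Theorem \ref{single} in section 5.

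\section{Linking numbers in a grid}

The first lemma is a form of the van Kampen-Flores argument, as used in \cite{SS,FKT}. Let $W=\{0,1,\dots,n+3\}$, and let $v$ be one more vertex. Let $F$ be the $n$-skeleton of the simplex on $W$, together with the edges from $v$ to $W$. For $i<j$ in $W$, the circle $c_{ij}=\partial[v,i,j]$ and the $n$-sphere $\Sigma_{ij}=\partial(W\setminus\{i,j\})$ are disjoint subcomplexes of $F$.

\begin{Lemma}\label{vk}
If a continuous map $g\colon F\to\R^d$ takes disjoint simplices to disjoint sets, then $\sum_{i<j}\lk(g(c_{ij}),g(\Sigma_{ij}))$ is odd.
\end{Lemma}

\begin{proof}
Perturb $g$ and extend it to a generic piecewise linear map of the simplex on $W\cup\{v\}$. We count modulo $2$. Let $b_r$ be the total number of intersection points of $g(\rho)$ and $g(W\setminus\rho)$, over all $r$-faces $\rho$ of $W$. The pairs $(x,y)$ of points in disjoint faces of $W$ form a $d$-sphere, on which $g(x)-g(y)$ is a generic odd map. By the Borsuk-Ulam theorem it has an odd number of pairs of zeros. Complementary faces which both have dimension at least $2$ lie in $F$ and contribute nothing. Hence $b_0+b_1\equiv1$.

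Let $u_r$ be the total number of intersection points of $g(v*\rho)$ and $g(\rho')$, over all disjoint $\rho,\rho'\subset W$ with $\dim(v*\rho)=r$ and $\dim\rho'=d-r$. Then $u_0\equiv0$, because $\partial W$ is a cycle. If $\rho$ has $r\ge1$ vertices, the endpoints of the $1$-dimensional intersection of $g(v*\rho)$ and $g(W\setminus\rho)$ are even in number. Summing over $\rho$ gives $u_r\equiv u_{r-1}+b_{r-1}$. Therefore $u_2\equiv b_0+b_1\equiv1$, and $u_2$ is the required sum.
\end{proof}

\begin{Lemma}\label{odd}
Let $Z\subset\R^d$ be a compact polyhedron of dimension at most $n$. Let $(\gamma_i,z_i)$ be finitely many pairs of disjoint cycles in $Z$, of dimensions $1$ and $n$. Take a sufficiently large cube $B$ with integer vertices, and let $X$ be the $n$-skeleton of its cubulation of mesh $1/N$, with $N$ sufficiently large. Then there is a map $r\colon Z\to X$ which fixes $Z\cap X$, moves each point within a closed cube of the cubulation, and has the following property. For every topological embedding $f\colon X\to\Sp^d$ there is an odd integer $\lambda$ such that
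\[
\lk(fr(\gamma_i),fr(z_i))=\lambda\lk(\gamma_i,z_i)\quad\text{for all }i.
\]
\end{Lemma}

\begin{proof}
A polyhedron of dimension at most $n$ is pushed into $X$ by radial projections from generic centres of the cubes of dimension $d$ and then $d-1$. This defines $r$ on $Z$ and on finitely many further polyhedra, which are chosen below independently of $B$, $N$ and $f$. For large $N$, disjoint ones among them have disjoint images. Put $\lk'(\gamma,z)=\lk(fr(\gamma),fr(z))$. We shall use each of the following facts finitely many times.
\begin{enumerate}
\item[(i)] If $z$ is an $n$-sphere and $\lk(\gamma,z)=0$, then $\lk'(\gamma,z)=0$.
\item[(ii)] If $\gamma$ is a simple closed curve and $\lk(\gamma,z)=0$, then $\lk'(\gamma,z)=0$.
\end{enumerate}
In (i), $\gamma$ bounds a $2$-chain which misses $z$, and we apply $r$ to it. In (ii), $z$ bounds an $(n+1)$-chain which misses $\gamma$, by Alexander duality. Thus $r(z)$ is homologous in $X\setminus r(\gamma)$ to a sum of boundaries $\partial q$ of $(n+1)$-cubes near this chain. The complement of a small ball around $q$ is simply connected. So $r(\gamma)$ bounds a $2$-chain there, which we push into $X\setminus q$. Hence $\lk(fr(\gamma),f(\partial q))=0$ for each $q$, and (ii) follows.

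Make a stellar subdivision of the $d$-sphere $\partial W$ at the face $W\setminus\{0,1\}$, and call the new vertex $v$. This subdivision contains $F$ and all the triangles $[v,i,j]$ except $[v,0,1]$. Place their union in $\R^d\setminus Z$ and put $\Sigma=\Sigma_{01}$. With suitable orientations $\lk(c_{01},\Sigma)=1$. The triangles show that $\lk'(c_{ij},\Sigma_{ij})=0$ for $\{i,j\}\ne\{0,1\}$. By Lemma \ref{vk}, applied to $fr$ after removing a point of $\Sp^d\setminus f(X)$, the number $\lambda=\lk'(c_{01},\Sigma)$ is odd.

By linearity we may assume that $\gamma_i$ is a simple closed curve. Choose a small sphere $\Sigma'$ with $\lk(\gamma_i,\Sigma')=1$, and a simple closed curve $\gamma'$ which links both $\Sigma$ and $\Sigma'$ once. Using (i), (ii) and (i) in turn, we get
\[
\lambda=\lk'(\gamma',\Sigma)=\lk'(\gamma',\Sigma')=\lk'(\gamma_i,\Sigma').
\]
Finally apply (ii) to $\gamma_i$ and $z_i-\lk(\gamma_i,z_i)\Sigma'$.
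\end{proof}

\begin{Lemma}\label{flat}
Every closed surface in the $2$-skeleton of the unit cubulation of $\R^4$ is locally flat.
\end{Lemma}

\begin{proof}
Only the vertices need checking. The link of a vertex is the suspension of an octahedral $2$-sphere, and the link of the surface is a cycle in its $1$-skeleton. A cycle which avoids both poles lies in the $2$-sphere. Any other cycle consists of one or two disjoint arcs in the $2$-sphere, possibly points, joined to the poles. After tilting these arcs, the height function has just one maximum on the cycle. In either case the cycle is unknotted.
\end{proof}

\section{An invariant of knotted spheres}

We recall some standard facts. The complement of a topologically embedded $n$-sphere $K$ has the homology of a circle. So $t-1$ acts bijectively on the integral homology of its infinite cyclic cover in positive degrees \cite{Mi}. If $K$ is piecewise linear, the $\cA_i(K)$ are finitely generated torsion modules, and $\Delta_i$ can be taken to be an integral Laurent polynomial with $\Delta_i(1)=1$. Up to units of $\Lambda$, $\tau_K$ is the Reidemeister torsion of the complement relative to a meridian \cite[Theorem 4.7]{Tur}. If $K$ is locally flat, then $\Delta_i=1$ for $i>n$, and $\Delta_{n+1-i}(t)$ equals $\Delta_i(t^{-1})$ up to units for $1\le i\le n$ \cite{Le66}.

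\begin{Lemma}\label{basic}
The numbers $w_2$, $w_3$ and $\alpha$ are integers. If $n=2$ and $K$ is locally flat, then $w_3(K)=2\alpha(K)$.
\end{Lemma}

\begin{proof}
After multiplication by a power of $t$ we have $\Delta_i(t)=1+a(t-1)^2+b(t-1)^3+\cdots$ with integers $a$ and $b$. Then $\log\Delta_i(e^h)=ah^2+(a+b)h^3+\cdots$, and $a+b=\alpha(K)$ for $i=1$. In the locally flat case with $n=2$ we have $\tau_K(t)=\Delta_1(t)/\Delta_1(t^{-1})$ up to units.
\end{proof}

The same duality shows that $w_k$ vanishes on locally flat spheres when $n+k$ is even. This is why two links do not suffice for our argument in $\Sp^4$.

We next construct an embedding $f_0$ of $D_k$ in $\R^d=\R^2\times\R^n$. Indices $a=1,\dots,k$ are read cyclically. In $\R^2$ choose disjoint segments $e_0,e_1,\dots,e_k$, each with a preferred endpoint $v_0,v_1,\dots,v_k$. For each $a$ draw a small rectangle around the other endpoint of $e_{a+1}$, crossing $e_{a+1}$ once. Join the rectangle to $v_0$ by an arc $\delta_a$ and to $v_a$ by an arc $\delta_a'$. These two arcs are disjoint, and otherwise miss the rectangle and all the segments. Their ends divide the rectangle into arcs $\kappa_a^0$ and $\kappa_a^1$, where $\kappa_a^1$ is the one crossing $e_{a+1}$. In $\R^n$ choose a cube $Q$ and disjoint cubes $Q_1,\dots,Q_k$ in its interior. The images of the pieces of $D_k$ are
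\begin{align*}
P&=\Bigl(\partial(e_0\times Q)\setminus\bigcup_a\{v_0\}\times\operatorname{int}Q_a\Bigr)\cup\bigcup_a\delta_a\times\partial Q_a,\\
A_a^\iota&=\kappa_a^\iota\times\partial Q_a\quad(\iota=0,1),\qquad C_a=\delta_a'\times\partial Q_a,\\
B_a^0&=\{v_a\}\times Q_a,\qquad B_a^1=\partial(e_a\times Q)\setminus\bigl(\{v_a\}\times\operatorname{int}Q_a\bigr).
\end{align*}
Tubes with different indices are disjoint because the $Q_a$ are. A tube could meet $\partial(e_b\times Q)$ only over an endpoint of $e_b$. Thus $f_0$ is an embedding. We draw everything on the integer lattice, so that $f_0(D_k)$ lies in the $n$-skeleton of the unit cubulation.

\begin{Lemma}\label{model}
For $a\ne b$, the number $\lk(f_0(c_a),f_0(\Sigma_b))$ is $\pm1$ if $b=a+1$ and is $0$ otherwise. The spheres $f_0(S_\ep)$ are locally flat. If $n+k$ is odd, then $\sum_\ep(-1)^{|\ep|}w_k(f_0(S_\ep))=\pm2$.
\end{Lemma}

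\begin{proof}
The sphere $f_0(\Sigma_b)$ bounds the ball $e_b\times Q$, and counting intersections with this ball gives the linking numbers.

Each $f_0(S_\ep)$ is a ribbon knot, obtained from a trivial link by joining its components with tubes along arcs. In particular it is locally flat. It has a Seifert manifold which is a punctured connected sum of copies of $\Sp^1\times\Sp^n$, so $\cA_i=0$ for $1<i<n$. Therefore
\[
\tau(t)=\Delta_1(t)\,\Delta_1(t^{-1})^{(-1)^{n+1}}.
\]
The ribbon presentation of its group is
\[
\langle\, y_0,y_1,\dots,y_k\mid y_a=u_ay_0u_a^{-1}\ (1\le a\le k)\,\rangle .
\]
Here $u_a=y_{a+1}^{r_a}$ with $r_a=\pm1$ if $S_\ep$ contains both $A_a^1$ and $B_{a+1}^1$, and $u_a=1$ otherwise. If some $u_a$ is trivial, then $y_a=y_0$, then $y_{a-1}=y_0$, and so on. The group is then $\Z$, and $w_k=0$. For $\ep=(1,\dots,1)$, Fox calculus shows that $\cA_1$ is cyclic of order
\begin{equation}\label{wheel}
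\Delta_1(t)=1-\prod_{a=1}^k(1-t^{r_a}).
\end{equation}
Thus $\log\Delta_1(e^h)=\pm h^k+O(h^{k+1})$, and $w_k=\pm(1+(-1)^{n+k+1})=\pm2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{product}}

Let $f$ be an embedding of $D=D_k$ in $\Sp^d$. We identify $D$ with its image and put $L_{ab}=\lk(c_a,\Sigma_b)$ for $a\ne b$. Let $I=\{A_1,\dots,A_k,B_1,\dots,B_k\}$, and index the entries of $\ep$ by $I$. The $n$-cycles $Z_U=U^1-U^0$, $U\in I$, are pairwise disjoint, and $S_\ep=S+\sum_U\ep_UZ_U$. A sign is called {\it universal} if it depends only on $n$ and on orientation conventions.

Let $E=\Sp^d\setminus D$. Let $\omega_0$ and $\omega_U$ in $H^1(E)$ be the linking numbers with $S$ and $Z_U$. Fix a meridian $\mu$ of $P$ through the base point of $E$. The complex $D$ is homotopy equivalent to a wedge of $k$ circles and $2k+1$ spheres of dimension $n$. The $c_a$ form a basis of $H_1(D)$, while $S$ and the $Z_U$ form a basis of $H_n(D)$. By Alexander duality, $H_*(E,\mu;\Q)$ is concentrated in degrees $1$ and $n$. It has a basis $g_U$ in degree $1$ dual to the $Z_U$, and a basis $q_a$ in degree $n$ dual to the $c_a$.

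Let $R=\Q[[x_0,\,x_U\ (U\in I)]]$, with maximal ideal $\fm$. A loop $\gamma$ in $E$ acts on $R$ as multiplication by $\exp(x_0\omega_0(\gamma)+\sum_Ux_U\omega_U(\gamma))$. Define
\[
\varphi_\ep\colon R\to\Q[[h]],\qquad x_0\mapsto h,\quad x_U\mapsto\ep_Uh .
\]
After applying $\varphi_\ep$, the loop acts as $e^{h\lk(\gamma,S_\ep)}$. Replace $(E,\mu)$ by a finite CW pair. Since $R$ is local, the chain complex $C_*(E,\mu;R)$ is the direct sum of a contractible free complex and a free complex $M$ whose differential vanishes modulo $\fm$. Thus $M$ has a basis which lifts the $g_U$ and $q_a$, and we denote it by the same letters. Let $\pi$ be the projection onto $M$.

Deleting the interior of a piece $U^\iota$ from $D$ changes $E$ as follows, up to homotopy. Deleting a small open $n$-ball attaches a $2$-cell along a meridian of $U^\iota$. If $U^\iota$ is a ball, the rest of it collapses to its boundary, which does not change the homotopy type of the complement. If $U^\iota$ is a cylinder, the rest collapses to its boundary together with a radial arc, and deleting this arc attaches an $(n+1)$-cell. The complement of $S_\ep$ is therefore obtained from $E$ by attaching the cells of the $2k$ unused pieces $U^{1-\ep_U}$.

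Choose a based meridian $m(U^\iota)$ of each piece, and regard it as a twisted $1$-chain. Define elements of $M_1$ by
\[
\mathbf a_U^0=\pi(m(U^1)),\qquad \mathbf a_U^1=-\pi(m(U^0)).
\]
Both are congruent to $g_U$ modulo $\fm$. Let $\mathbf e_a^\iota$ be the $(n+1)$-cell of $A_a^{1-\iota}$. Take the part of its twisted boundary which lies in $E$ and apply $\pi$, obtaining $\mathbf b_a^\iota\in M_n$. The coefficients of this boundary are defined only after the meridian of $A_a^{1-\iota}$ is made to act trivially, and we lift them to $R$ in any way. The cell meets $c_a$ once and misses the other $c_b$. We orient it so that $\mathbf b_a^\iota\equiv q_a$ modulo $\fm$.

\begin{Lemma}\label{torsion}
Let $\mathbf A_\ep$ be the matrix with rows $\varphi_\ep(\mathbf a_U^{\ep_U})$, and let $\mathbf B_\ep$ be the matrix with rows $\varphi_\ep(\mathbf b_a^{\ep_{A_a}})$. There is a unit $u\in R$, independent of $\ep$, such that
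\[
\tau_{S_\ep}(e^h)=\varphi_\ep(u)\,\det\mathbf A_\ep\,(\det\mathbf B_\ep)^{(-1)^{n+1}}
\]
up to a constant factor and a power of $e^h$.
\end{Lemma}

\begin{proof}
Divide the chain complex of $(\Sp^d\setminus S_\ep,\mu)$ by the contractible summand of $C_*(E,\mu)$. The torsion of this summand, together with the change of basis, contributes $\varphi_\ep(u)$ for a fixed unit $u$. The quotient consists of $M$, of $2k$ cells of dimension $2$, and of $k$ cells of dimension $n+1$. The boundary map from the $2$-cells to $M_1$ has matrix $\mathbf A_\ep$. The $M_n$-component of the boundary map on the $(n+1)$-cells has matrix $\mathbf B_\ep$. Both matrices are the identity modulo $h$. The formula for torsion as an alternating product of complementary minors \cite[Theorem 2.2]{Tur} gives the result.
\end{proof}

The next two lemmas identify the linear terms that will matter. In both we keep one variable $x=x_W$, set the other variables to zero, and work modulo $x^2$. A loop then acts as $1+x\omega_W$. The twisted boundary of an ordinary cycle $z$ is $x$ times a cycle representing $\omega_W\frown z$, up to a universal sign.

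\begin{Lemma}\label{rowsA}
For distinct $U,V,W\in I$, let $\theta(U,V;W)$ be the coefficient of $x_Wg_V$ in $\mathbf a_U^1-\mathbf a_U^0$. Then the following hold, with a universal sign $s$.
\begin{enumerate}
\item $\theta(A_a,V;W)=0$.
\item $\theta(B_a,B_b;A_e)$ equals $sL_{ab}$ if $e=a$, and equals $0$ if $e\ne a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first check that the $g_V$-coordinate vanishes on $\partial M_2$. Only $n=2$ needs an argument. In that case the $g_V$-coordinate of $\partial q_a$ is $\pm x\langle\omega_V\smile\omega_W,q_a\rangle$. The class $q_a$ is represented by the torus of meridians over a core circle of $A_a^1$, chosen to avoid the points which are not locally flat. One of $V$ and $W$, call it $T$, differs from $A_a$. The core circle bounds a disk in $D$ which misses $Z_T$: the outer disk if $T=B_a$, and the inner disk otherwise. So $\omega_T$ vanishes on the torus, and so does the cup product.

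Consequently the $g_V$-coordinate of $\pi$ defines a crossed homomorphism
\[
\eta\colon\pi_1(E)\to\Q[x]/(x^2),\qquad
\eta(\gamma\gamma')=\eta(\gamma)+(1+x\omega_W(\gamma))\eta(\gamma'),
\]
with $\eta\equiv\omega_V$ modulo $x$ and $\eta(\mu)=0$. On $\ker\omega_V$ write $\eta=x\zeta$. Then $\zeta$ is a homomorphism, and
\begin{equation}\label{conj}
\zeta(\beta\gamma\beta^{-1})=\zeta(\gamma)-\omega_W(\gamma)\,\omega_V(\beta)
\end{equation}
for $\gamma\in\ker\omega_V$ and $\beta\in\pi_1(E)$. All meridians of one piece are conjugate, since its locally flat interior points form a connected set. If the piece lies outside $Z_V\cup Z_W$, then by (\ref{conj}) all its meridians have the same value of $\zeta$. We call this the value of $\zeta$ on the piece. In particular $\zeta(P)=0$ and
\[
\theta(U,V;W)=-\zeta(U^0)-\zeta(U^1).
\]
Three pieces meet along each component of $\partial U^0$. A small normal $2$-sphere at a generic point shows that a meridian of the third piece is a product of meridians of $U^0$ and $U^1$. For $U=A_a$ this gives $\theta=-\zeta(P)=0$, which is (1). For $U=B_a$ it gives $\theta=-\zeta(C_a)$.

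Now let $V=B_b$ and $W=A_e$. If $e\ne a$, then $\zeta(C_a)=\zeta(A_a^0)+\zeta(A_a^1)=\zeta(P)=0$. Let $e=a$. Choose meridians $m_0,m_1$ of $A_a^0,A_a^1$ at the outer end of the radial arcs, whose product in some order is a meridian of $P$. Choose $m_0',m_1'$ in the same way at the inner end, for $C_a$. Then
\[
\zeta(m_0)+\zeta(m_1)=0,\qquad\zeta(m_0')+\zeta(m_1')=\zeta(C_a).
\]
We have $m_\iota'=\beta_\iota m_\iota\beta_\iota^{-1}$. Here $\beta_\iota$ follows the basing path to the inner end, runs outward alongside $A_a^\iota$, and returns by the other basing path. Thus $\beta_0-\beta_1$ is homologous to $c_a$ in the complement of $\Sigma_b$. Since $\omega_W(m_1)=1$ and $\omega_W(m_0)=-1$, formula (\ref{conj}) gives
\[
\zeta(C_a)=\omega_V(\beta_0)-\omega_V(\beta_1)=L_{ab}.
\]
This proves (2).
\end{proof}

\begin{Lemma}\label{rowsB}
For $a\ne b$, the coefficient of $x_{B_e}q_b$ in $\mathbf b_a^1-\mathbf b_a^0$ equals $s'L_{ba}$ if $e=a$, and equals $0$ if $e\ne a$. Here $s'$ is a universal sign.
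\end{Lemma}

\begin{proof}
Let $D'$ be $D$ without the interiors of both $A_a^0$ and $A_a^1$, and let $E'$ be its complement. The class $\omega=\omega_{B_e}$ extends to $E'$. We compute with the chain complex of $(E',\mu)$ made of $M$ and the cells of these two pieces.

The complex $D'$ has two components, one of which is $C_a\cup\Sigma_a$. Let $H$ be a small regular neighbourhood of this component. The circle $c_a$ enters $H$ along $A_a^1$ and leaves along $A_a^0$. Hence, up to a universal sign, $[\partial H]$ is represented by the ordinary cycle $\mathbf e_a^1-\mathbf e_a^0$. Its twisted boundary is $x$ times a cycle representing $\omega\frown[\partial H]$, and the $M_n$-component of this boundary is $\mathbf b_a^1-\mathbf b_a^0$.

The map $H_n(E)\to H_n(E')$ is onto, since it is dual to the restriction $H^1(D)\to H^1(D')$. The ordinary boundaries of $\mathbf e_a^0$ and $\mathbf e_a^1$ are both $q_a$. So, for $b\ne a$, the $q_b$-coordinate of any cycle representing a class of $H_n(E')$ is the linking number of that class with $c_b$.

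Note that $c_b$ misses $H$. If $e\ne a$, then $\omega$ extends over $H$. Hence $\omega\frown[\partial H]$ bounds in $H$, and its linking number with $c_b$ is $0$. If $e=a$, then $\omega\frown[\partial H]$ is the intersection of $\partial H$ with an $(n+1)$-chain bounded by $\Sigma_a$. It is homologous in $H$ to $\Sigma_a$, so its linking number with $c_b$ is $L_{ba}$, again up to a universal sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $\Phi$ be a polynomial of degree at most $2k$ in the $2k$ variables $\ep_U$. Then $\sum_\ep(-1)^{|\ep|}\Phi(\ep)$ is the coefficient of $\prod_U\ep_U$ in $\Phi$. We apply this to the coefficient of $h^k$ in the logarithm of each factor in Lemma \ref{torsion}. For $\varphi_\ep(u)$ that coefficient has degree at most $k$, so it contributes nothing.

Write $\mathbf A_\ep=1+\mathbf N$. Row $U$ of $\mathbf N$ is
\[
\varphi_\ep(\mathbf a_U^0-g_U)+\ep_U\,\varphi_\ep(\mathbf a_U^1-\mathbf a_U^0).
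\]
So each entry of $\mathbf N$ is divisible by $h$, and its coefficient of $h^j$ has degree at most $j+1$ in $\ep$. In the series
\[
\log\det\mathbf A_\ep=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\tr\mathbf N^r,
\]
the coefficient of $h^k$ in the $r$-th term vanishes for $r>k$ and has degree at most $k+r$ otherwise. Only $r=k$ can contribute, and its contribution is
\[
\frac{(-1)^{k-1}}{k}\sum\ \prod_{j=1}^k\theta(U_j,U_{j+1};W_j).
\]
The sum is over all orderings $(U_1,\dots,U_k,W_1,\dots,W_k)$ of $I$, with $U_{k+1}=U_1$. By Lemma \ref{rowsA} (1), in a non-zero term every $U_j$ is a ball $B_{a_j}$. Every $W_j$ is then a cylinder, and $W_j=A_{a_j}$ by Lemma \ref{rowsA} (2). Each $k$-cycle comes from $k$ orderings $(a_1,\dots,a_k)$. The contribution is therefore $(-1)^{k-1}s^k\Pi$, where
\[
\Pi=\sum_\sigma\prod_aL_{a\sigma(a)} .
\]

The same count applies to $\mathbf B_\ep$. Its rows supply the variables $\ep_{A_a}$, so the variables $\ep_{B_e}$ must come from the linear terms $x_{B_e}$. The sum $\Pi$ is unchanged when $L$ is transposed. By Lemma \ref{rowsB}, the contribution of $\log\det\mathbf B_\ep$ is $(-1)^{k-1}(s')^k\Pi$. Altogether,
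\[
\sum_\ep(-1)^{|\ep|}w_k(S_\ep)=(-1)^{k-1}\bigl(s^k+(-1)^{n+1}(s')^k\bigr)\,\Pi .
\]
The factor in front of $\Pi$ does not depend on $f$. For $f=f_0$, Lemma \ref{model} says that $\Pi=\pm1$ and that the left side is $\pm2$. Hence the factor is $\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $D_k$ with $f_0(D_k)$. Apply Lemma \ref{odd} to $Z=D_k$ and the pairs $(c_a,\Sigma_b)$ with $a\ne b$. We obtain a grid $X\supset D_k$, and $r$ is the identity on $D_k$. Every sufficiently large $G_N$ contains a similar copy of $X$, so it is enough to consider embeddings $f$ of $X$.

By Lemmas \ref{odd} and \ref{model}, $\lk(f(c_a),f(\Sigma_b))$ is $\pm\lambda$ for $b=a+1$ and is $0$ for the other $b\ne a$, where $\lambda$ is odd. Theorem \ref{product} gives
\[
\sum_\ep(-1)^{|\ep|}w_k(f(S_\ep))=\pm2\lambda^k\equiv2\pmod4 .
\]
Thus some $f(S_\ep)$ has a non-zero Alexander module in positive degree. The congruence for $\alpha$ follows from Lemma \ref{basic}. The statements on local flatness follow from Lemmas \ref{model} and \ref{flat}.
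\end{proof}

\section{Proof of Theorem \ref{single}}

Let $\Theta$ be a $2$-chain and $Y$ an $n$-cycle in the infinite cyclic cover of the complement of an $n$-sphere. If $\partial\Theta$ misses all translates of $Y$, we put
\[
\langle\Theta,Y\rangle=\sum_j(\Theta\cdot t^jY)\,t^j\in\Lambda .
\]
This is $\Lambda$-linear in $\Theta$. It vanishes when $\Theta$ is a cycle. Indeed, the class of $\Theta$ is then divisible by every power of $t-1$, and hence so is the Laurent polynomial $\langle\Theta,Y\rangle$. This argument also applies to a topologically embedded sphere.

For a locally flat sphere $K$ we use the Blanchfield pairing
\[
\cA_1(K)\times\cA_n(K)\to\Q(t)/\Lambda .
\]
It sends $([c],[Y])$ to $\langle\Theta,Y\rangle/p$ when $\partial\Theta=p\,c$, and it is non-singular \cite{Bl,Le77}.

\begin{proof}[Proof of Theorem \ref{single}]
Choose a $1$-cycle $c$ whose class in $\cA_1(K)$ has annihilator $(p)$, and a $2$-chain $\Theta$ with $\partial\Theta=p\,c$. By non-singularity there is an $n$-cycle $Y$ such that $q=\langle\Theta,Y\rangle$ is prime to $p$. Put the projections of these chains in general position in $\R^d$, away from a regular neighbourhood $\nu$ of $K$. Then the projection of $Y$ misses that of $c$, and crosses that of $\Theta$ transversely at finitely many points. Around the $i$-th crossing choose a small $2$-disk $\Theta_i$ and a small $n$-disk $Y_i$ in the two projections. Choose also an $n$-sphere $Y_i'\supset Y_i$ which meets $\Theta_i$ only at the crossing.

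Let $m$ be a meridian of $K$ outside $\nu$. Apply Lemma \ref{odd} to the union of all these polyhedra, with the pairs $(\partial\Theta_i,Y_i')$ and $(m,K)$. This gives $X$ and $r$, and $r$ fixes $K$. Let $f$ be a topological embedding of $X$, with odd integer $\lambda$.

A $1$-cycle in $X\setminus\nu$ which does not link $K$ bounds in $B\setminus\nu$. For a fine enough grid it therefore bounds in $X\setminus K$. Comparing with $r(m)$, we get $\lk(f(\gamma),f(K))=\lambda\lk(\gamma,K)$ for every loop $\gamma$ in $X\setminus\nu$. Hence the restriction of $f$ to $X\setminus\nu$ lifts to a map $\tilde f$ of the infinite cyclic covers, with $\tilde f\circ t=t^\lambda\circ\tilde f$. Let $\hat c$, $\hat\Theta$ and $\hat Y$ be the images of $c$, $\Theta$ and $Y$ under the lift of $r$ followed by $\tilde f$. Then $\partial\hat\Theta=p(t^\lambda)\,\hat c$.

Since $f$ is injective, $\hat\Theta$ can meet $t^j\hat Y$ only if $\lambda$ divides $j$. For a fine enough grid, all intersections come from the pairs of disks $\Theta_i$ and $Y_i$. The intersection number of $fr(\Theta_i)$ and $fr(Y_i)$ is the linking number of $fr(\partial\Theta_i)$ and $fr(Y_i')$. By Lemma \ref{odd} it is $\lambda$ times the intersection number of $\Theta_i$ and $Y_i$. Therefore
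\[
\langle\hat\Theta,\hat Y\rangle=\lambda\,q(t^\lambda).
\]

Suppose that $\chi\in\Lambda$ annihilates the class of $\hat c$, say $\chi\hat c=\partial\Theta'$. Then $\chi\hat\Theta-p(t^\lambda)\Theta'$ is a cycle, so its pairing with $\hat Y$ vanishes. This gives
\[
\lambda\,\chi(t)\,q(t^\lambda)=p(t^\lambda)\,\langle\Theta',\hat Y\rangle .
\]
As $p(t^\lambda)$ and $q(t^\lambda)$ are coprime, $p(t^\lambda)$ divides $\chi$. Hence the class of $\hat c$ generates a copy of $\Lambda/(p(t^\lambda))$.
\end{proof}

\begin{Example}
For any $k\ge2$ let $K=f_0(S_{(1,\dots,1)})$. Then $p$ is the polynomial (\ref{wheel}), whose breadth is at least $k-1$. By Theorem \ref{single}, $K$ lies in a grid such that $\dim_\Q\cA_1(f(K))\ge k-1$ for every topological embedding $f$ of that grid. In particular the group of $f(K)$ is never abelian. Thus the knots forced by large grids are arbitrarily complicated, as Flapan \cite{Fl} proved for the knots forced by large complete graphs.
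\end{Example}

\end{document}
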